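\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\Delta}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf The skein relation and the Melvin--Morton expansion of the colored Jones knot invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the Melvin--Morton conjecture from the HOMFLY skein relation. An induction on crossings bounds the degree of the logarithm of the colored HOMFLY polynomial jointly in the color and the rank $N$. The bound forces the leading term in the color to be a multiple of $N-1$. Its values at $N=0$ (Alexander) and $N=2$ (Jones) are therefore opposite, and this is the conjecture.
\end{abstract}

\section{Introduction}

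Let $L_+$, $L_-$, $L_=$ be oriented link diagrams that differ at one place, where they have a positive crossing, a negative crossing and the oriented smoothing. The Alexander polynomial $\D$ and the Jones polynomial $V$ equal $1$ on the unknot $U$ and obey
\[
\D(L_+)-\D(L_-)=(t^{1/2}-t^{-1/2})\D(L_=),
\]
\[
t^{-1}V(L_+)-tV(L_-)=(t^{1/2}-t^{-1/2})V(L_=).
\]
They are the cases $N=0$ and $N=2$ of the HOMFLY polynomial. Halfway between them, at $N=1$, lies the trivial invariant. We will see that this accounts for the best known relation between the two theories.

Let $J_d(K,t)$ be the Jones polynomial of a knot $K$ colored by the $d$-dimensional representation of $sl_2$, with zero framing and $J_d(U,t)=1$. The quantum trace divided by $d$ is
\begin{equation}\label{eq:V}
V^d(K,t)=\frac{t^{d/2}-t^{-d/2}}{d\,(t^{1/2}-t^{-1/2})}\,J_d(K,t).
\end{equation}
Melvin and Morton \cite{MM} introduced the expansion
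\begin{equation}\label{eq:expansion}
V^d(K,e^z)=\sum_{i,n\ge0}v_{in}(K)\,d^iz^n
\end{equation}
and conjectured the following statement.

\begin{thm}\label{thm:mm}
For every knot $K$,

(i) $v_{in}(K)=0$ whenever $i>n$;

(ii) the series $V_0(K,z)=\sum_{n\ge0}v_{nn}(K)z^n$ satisfies
\[
V_0(K,z)\cdot\frac{z}{e^{z/2}-e^{-z/2}}\,\D(K,e^z)=1 .
\]
\end{thm}

Rozansky \cite{Ro1} gave a path integral argument, and Bar-Natan and Garoufalidis \cite{BNG} gave the first proof. Their proof and those of Vaintrob \cite{V1,V2}, Chmutov \cite{Ch} and Kricker, Spence and Aitchison \cite{KSA} compare two weight systems. To return to knots they need the Kontsevich integral and its relation to both polynomials. A second group of proofs starts from an $R$-matrix state sum, controls its limit for large $d$, and recognizes the limit as the inverse of a Burau or Fox determinant. It includes the proofs of Rozansky \cite{Ro2}, Lin and Wang \cite{LW} and, recently, Nagasaka \cite{Na}. A proof by Kurpita and Murasugi without Vassiliev invariants is reported in \cite{CDM}; we have not been able to consult it.

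In the proof below the leading term is never computed. Let $f_m$ be the HOMFLY polynomial of $K$ colored by the $m$-th symmetric power. The skein relation shows that the coefficient of $z^n$ in $\log f_m$ is a polynomial in $m$ and $N$ of total degree at most $n+1$. This polynomial vanishes at $N=1$. So its degree in $m$ is at most $n$, and its $m^n$ term is a constant times $(N-1)m^n$. It only remains to compare $N=2$ with $N=0$.

We use three textbook facts: the existence of the HOMFLY polynomial, the description of $J_d$ by the Jones--Wenzl idempotent, and Seifert's formula for the Alexander polynomial of a satellite knot. No weight system, $R$-matrix, state sum or determinant appears. The existence of the expansion (\ref{eq:expansion}) is proved along the way.

Several ingredients have precedents. Our degree bound is a relative of the bound on connected HOMFLY invariants of links predicted by Labastida, Mari\~no and Vafa \cite{LMV}, for which Liu and Peng \cite[\S4.3.2]{LP} use a skein induction. The value of $f_m$ at $N=0$ is the one-row case of a formula proposed in \cite{IMMM}. The values at $N=0$ and $N=1$ and the limit $\D^{1-N}$ are listed together, as properties of a conjectural series, in \cite[Conjecture 1]{EGGKPS}. Diogo and Ekholm \cite{DE} recover $\D$ from a derivative in the rank variable in knot contact homology. What we believe to be new is the deduction of Theorem~\ref{thm:mm} from a degree bound and these special values.

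Section~2 defines $f_m$ and restates the theorem in terms of it. Section~3 proves the degree bound. Section~4 evaluates $f_m$ at $N=0$ and concludes.

\section{Skein invariants of tangles and cables}

The material of 2.1 and 2.2 is standard skein theory \cite{MT,AM,Li}. We give the arguments because our normalization matters.

\subsection{The HOMFLY polynomial and tangles}

Let $N$ be an indeterminate. We work in $\Lambda=\Q[N][[z]]$ and put
\[
t=e^z,\qquad \delta=\frac{t^{N/2}-t^{-N/2}}{t^{1/2}-t^{-1/2}}\equiv N \pmod z .
\]
The HOMFLY polynomial \cite[Ch.~15]{Li} is the invariant $P(L)\in\Lambda$ of nonempty oriented links with $P(U)=1$ and
\begin{equation}\label{eq:P}
t^{-N/2}P(L_+)-t^{N/2}P(L_-)=(t^{-1/2}-t^{1/2})P(L_=).
\end{equation}
Adding a split unknot multiplies $P$ by $\delta$, and $P(L)\equiv N^{\mu-1}\pmod z$ if $L$ has $\mu$ components. On knots, $P=\D$ at $N=0$ and $P=V$ at $N=2$. For a diagram $L$ of writhe $w(L)$ put
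\[
H(L)=\delta\,t^{(1-N)w(L)/2}P(L),\qquad H(\emptyset)=1 .
\]
Then (\ref{eq:P}) becomes
\begin{equation}\label{eq:H}
H(L_+)=tH(L_-)+(1-t)H(L_=).
\end{equation}

A \emph{tangle} will mean an oriented diagram in a rectangle consisting of $m\ge0$ arcs, each running from the bottom to the top, and possibly some closed components. Smoothing a crossing or deleting a component gives a tangle again. The closure of $T$ is denoted by $\wh T$.

Modulo (\ref{eq:H}), the generators of the braid group on $m$ strands satisfy $\sigma_i^2=t+(1-t)\sigma_i$. The \emph{symmetrizer} is
\[
e_m=\sum_{\pi\in S_m}t^{-|\pi|}\,b_\pi ,
\]
where $b_\pi$ is the positive braid of a reduced word for $\pi$ and $|\pi|$ is its length. Pairing $\pi$ with $(i\ \,i{+}1)\pi$ shows that $e_m$ has the left factor $1+t^{-1}\sigma_i$, and left multiplication by $\sigma_i$ fixes this factor. Hence
\begin{equation}\label{eq:absorb}
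b\,e_m=e_m\quad\text{for every braid } b .
\end{equation}
Counting permutations by their number of cycles gives, for $m\ge1$,
\begin{equation}\label{eq:nonzero}
H(\wh{e_m})/\delta\equiv(N+1)(N+2)\cdots(N+m-1)\pmod z .
\end{equation}
So for a tangle $T$ with $m$ arcs we may define, in the field of fractions of $\Lambda$,
\[
\chi(T)=H(\wh{Te_m})\big/H(\wh{e_m}).
\]
This invariant inherits the skein relation
\begin{equation}\label{eq:skein}
\chi(T_+)=t\,\chi(T_-)+(1-t)\,\chi(T_=).
\end{equation}

Order the components of a tangle and choose base points on the closed ones. The tangle is \emph{descending} if, when the components are traversed in turn, every crossing is first met as an overpass. Any tangle can be made descending by switching crossings.

\begin{prop}\label{prop:chi}
Let $T$ be a tangle with $\ell$ closed components.

(a) If $T$ is descending, then $\chi(T)=t^{(1-N)s/2}\delta^\ell$, where $s$ is the sum of the signs of the self-crossings of its components.

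(b) We have $\chi(T)\in\Lambda$, \ $\chi(T)\equiv N^\ell\pmod z$, \ and $\chi(T)|_{N=1}=1$.

(c) If the components are divided into two tangles $A$ and $B$, and $A$ passes over $B$ wherever they cross, then $\chi(T)=\chi(A)\chi(B)$.
\end{prop}

\begin{proof}
The components of a descending tangle are unknotted and lie in separate layers. So $T$ is isotopic to a braid $b$ together with $\ell$ split unknots. The signed number of crossings between distinct components is an isotopy invariant, whence $w(T)=w(b)+s$. Now (a) follows from (\ref{eq:absorb}).

For (b) and (c) use induction on the number of crossings. By (\ref{eq:skein}) and the inductive hypothesis, the truth of each assertion is unaffected by switching a crossing; for (c) we switch only within $A$ or within $B$. We may therefore assume that $T$ is descending, and then (a) applies.
\end{proof}

\subsection{Cables and the colored Jones invariant}

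Fix a one-arc tangle $D$ of writhe $0$ whose closure is $K$. Let $D^m$ consist of $m$ copies of $D$, parallel in the plane. It has writhe $0$, and any $j$ of its arcs form a copy of $D^j$. Put
\[
f_m=\chi(D^m),\qquad f_0=1 .
\]

Let $\langle\ \rangle$ be the Kauffman bracket in the variable $a$, with $\langle\emptyset\rangle=1$. The Jones--Wenzl idempotent $p_m$ is the unique element of the Temperley--Lieb algebra that has coefficient $1$ at the identity and satisfies $E_ip_m=0$ for all the generators $E_i$ \cite[Ch.~13]{Li}. The colored Jones polynomial is
\[
J_{m+1}(K,t)=\langle\wh{D^mp_m}\rangle\big/\langle\wh{p_m}\rangle,\qquad t=a^{-4}.
\]
(For the equivalence of cabling with the quantum group definition, see \cite{MS}.)

At $N=2$, with $a^{-2}=-t^{1/2}$, the usual formula for the Jones polynomial reads $H(L)=a^{-w(L)}\langle L\rangle$. Thus $\sigma_i$ is evaluated as $1+a^{-2}E_i$. By (\ref{eq:absorb}), the image of $e_m$ is killed by every $E_i$, so it equals $(\sum_\pi t^{-|\pi|})\,p_m$. Since $w(D^m)=0$, we get
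\begin{equation}\label{eq:two}
f_m|_{N=2}=J_{m+1}(K,t).
\end{equation}

\subsection{Reduction of the Melvin--Morton conjecture to a statement for all ranks}

Call a series $G=\sum_{n\ge0}G_nz^n$ \emph{tame} in the variables $x_1,\dots,x_r$ if each $G_n\in\Q[x_1,\dots,x_r]$ has total degree at most $n$. Equivalently, $G$ is a power series in $z,x_1z,\dots,x_rz$. Tame series form a ring. If $G$ is tame, so are $1/G$ and $\log G$ when $G_0=1$, and $\exp G$ when $G_0=0$. A family of series indexed by integer parameters is called tame if it is obtained by substituting the parameters into one tame series.

If $m$ is one of the variables, the \emph{diagonal} of a tame series is
\[
\diag G=\sum_{n\ge0}\,(\text{coefficient of $m^n$ in $G_n$})\,z^n\ \in\ \Q[[z]].
\]
The map $\diag$ is a ring homomorphism and commutes with $\exp$. It is unchanged if $m$ is shifted by a constant or if a number is substituted for another variable.

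\begin{prop}\label{prop:main}
For every $\nu\in\Q$, the family $f_m|_{N=\nu}$ is tame in $m$, and its diagonal is $\D(K,e^z)^{1-\nu}$.
\end{prop}

This implies Theorem~\ref{thm:mm}. Take $\nu=2$ and $m=d-1$. By (\ref{eq:two}), $J_d(K,e^z)$ is tame in $d$ with diagonal $1/\D(K,e^z)$. The prefactor in (\ref{eq:V}) equals
\[
\frac{\sinh(dz/2)}{dz/2}\cdot\frac{z/2}{\sinh(z/2)},
\]
which is tame in $d$ with diagonal $(e^{z/2}-e^{-z/2})/z$. So $V^d$ is tame, which is (i), and multiplying the two diagonals gives (ii).

\section{The degree bound}

Smoothing a crossing costs a factor of $z$. In return it may create a closed component or involve one more arc, but it cannot do both. The next theorem records this.

\begin{thm}\label{thm:bound}
Let $B_1,\dots,B_k$ be some of the arcs of a tangle $T$. Let $A$ be the rest of $T$, and suppose that $A$ has at most $\ell$ closed components. For $u\in\{0,1\}^k$ let $B(u)$ be the union of those $B_i$ with $u_i=1$. Then
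\[
\rho(u)=z^\ell\,\frac{\chi(A\cup B(u))}{\chi(B(u))}
\]
is tame in $N,u_1,\dots,u_k$.
\end{thm}

\begin{proof}
The denominator has constant term $1$ by Proposition~\ref{prop:chi}(b). We use induction on $k$ and, for fixed $k$, on the number of crossings of $T$, treating all $\ell$ at once.

If $A$ is descending and passes over all the $B_i$, then $\rho=z^\ell\chi(A)$ by Proposition~\ref{prop:chi}(c). This is tame by Proposition~\ref{prop:chi}(a), because $z$, $z\delta$ and $t^{\pm(1-N)/2}$ are tame. Every $T$ can be put in this form by switching crossings that involve $A$. So it suffices to show that, for such a crossing, $\rho_+$ is tame if and only if $\rho_-$ is.

\emph{A crossing of $A$ with itself.} By (\ref{eq:skein}),
\[
\rho_+=t\rho_-+\frac{1-t}{z}\cdot z^{\ell+1}\,\frac{\chi(A_=\cup B(u))}{\chi(B(u))} .
\]
The smoothed tangle has fewer crossings and at most $\ell+1$ closed components, so the last term is tame by induction. The series $t^{\pm1}$ are tame, and the claim follows.

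\emph{A crossing of $A$ with one of the arcs, say $B_k$.} Put $C=A\cup B_k$ and $B'=B(u_1,\dots,u_{k-1},0)$. Then
\[
\rho_+-\rho_-=u_k(1-t)
\left(z^\ell\,\frac{\chi(C_=\cup B')}{\chi(B')}-z^\ell\,\frac{\chi(C_-\cup B')}{\chi(B')}\right)
\left(\frac{\chi(B_k\cup B')}{\chi(B')}\right)^{-1}.
\]
Indeed, for $u_k=0$ the crossing is absent and both sides vanish, while for $u_k=1$ this is (\ref{eq:skein}). Smoothing a crossing between two different components creates no closed component, so $C_=$ and $C_-$ have at most $\ell$ of them. All three quotients are therefore tame, by the theorem for the $k-1$ arcs $B_1,\dots,B_{k-1}$. The third has constant term $1$, so its inverse is tame. Finally $u_k(1-t)$ is tame, because $z$ divides $1-t$. Hence $\rho_+-\rho_-$ is tame.
\end{proof}

\begin{corol}\label{cor:F}
There is a series $F$, tame in $N$ and $m$ and without constant term, such that
\[
\log f_m=(N-1)F\qquad\text{for all integers } m\ge0 .
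\]
\end{corol}

\begin{proof}
Put $g_j=\log(f_{j+1}/f_j)$. Apply Theorem~\ref{thm:bound} to $T=D^{k+1}$, with $A$ one of its arcs and $\ell=0$. It shows that $g_{|u|}$, where $|u|=u_1+\dots+u_k$, is tame in $N,u_1,\dots,u_k$. The $k$-th difference of the sequence $g_j$ at $j=0$ is
\[
c_k=\sum_{u\in\{0,1\}^k}(-1)^{k-|u|}\,g_{|u|} .
\]
This alternating sum kills every monomial from which some $u_i$ is missing. So the coefficient of $z^n$ in $c_k$ is a polynomial in $N$ of degree at most $n-k$. By Proposition~\ref{prop:chi}(b) it vanishes at $N=1$. It is thus $N-1$ times a polynomial of degree at most $n-k-1$; in particular, it is zero for $n\le k$.

Summing Newton's formula $g_j=\sum_k\binom jk c_k$ over $0\le j<m$, we obtain
\[
\log f_m=(N-1)\sum_{k\ge0}\binom{m}{k+1}\frac{c_k}{N-1}.
\]
Since $\binom m{k+1}$ has degree $k+1$ in $m$, the sum on the right is tame in $N$ and $m$.
\end{proof}

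\section{The Alexander polynomial and rank zero}

\subsection{Cables at $N=0$}

We use Seifert's formula \cite{Se}, \cite[Theorem~6.15]{Li}. Let a knot $K'$ lie in a standard solid torus with winding number $m$. Let $K''$ be its image when the solid torus is mapped onto a neighborhood of $K$, preserving preferred longitudes. Then
\[
\D(K'',t)=\D(K,t^m)\,\D(K',t).
\]
There is no ambiguity by a unit, since both sides are invariant under $t\mapsto t^{-1}$ and equal $1$ at $t=1$.

\begin{prop}\label{prop:zero}
For all $m\ge0$ we have $f_m|_{N=0}=\D(K,t^m)$.
\end{prop}

\begin{proof}
The case $m=0$ is trivial, so let $m\ge1$. We claim that at $N=0$
\begin{equation}\label{eq:sat}
P(\wh{D^mb})=\D(K,t^m)\,P(\wh b)
\end{equation}
for every braid $b$ on $m$ strands. If $\wh b$ is a knot, this is Seifert's formula, because $D$ has writhe $0$. Otherwise two neighboring ends $i$, $i+1$ of $b$ lie on different components of $\wh b$. The closures of $b\sigma_i$ and $b\sigma_i^{-1}$ then have fewer components, so by induction (\ref{eq:sat}) holds for these two braids. Subtracting the two identities and using (\ref{eq:P}) gives (\ref{eq:sat}) for $b$.

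As $w(D^mb)=w(b)$, we may replace $P$ by $H/\delta=t^{(1-N)w/2}P$ in (\ref{eq:sat}), and then replace $b$ by $e_m$ by linearity. By the definition of $f_m$, this gives
\[
f_m\cdot H(\wh{e_m})/\delta=\D(K,t^m)\cdot H(\wh{e_m})/\delta\qquad\text{at } N=0 .
\]
By (\ref{eq:nonzero}) the common factor has constant term $(m-1)!$, so it cancels.
\end{proof}

\subsection{The Melvin--Morton expansion}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $F$ be the series of Corollary~\ref{cor:F} and put $\varphi=\diag F\in\Q[[z]]$. For every $\nu\in\Q$,
\[
f_m|_{N=\nu}=\exp\bigl((\nu-1)\,F|_{N=\nu}\bigr)
\]
is tame in $m$ with diagonal $e^{(\nu-1)\varphi}$, and $\varphi$ does not depend on $\nu$. At $\nu=0$ the left side is $\D(K,e^{mz})$ by Proposition~\ref{prop:zero}, and the diagonal of this series is $\D(K,e^z)$. Hence $e^{-\varphi}=\D(K,e^z)$, and therefore $e^{(\nu-1)\varphi}=\D(K,e^z)^{1-\nu}$.
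\end{proof}

By 2.3, this completes the proof of Theorem~\ref{thm:mm}.

\end{document}
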